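\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}

\begin{document}

\title[Non-geometric $2$-walk-regular graphs]{A short proof of the finiteness theorem for
non-geometric $2$-walk-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is geometric if its edge set can be partitioned into Delsarte cliques. C\'amara, Van Dam,
Koolen, and Park proved that among the $2$-walk-regular graphs with a given diameter $D\geq 3$ and
smallest eigenvalue at least $-\omega$, all but finitely many are geometric. We will give a short
and self-contained proof of this theorem. Its main step is that, by the Cauchy--Schwarz inequality,
no large complete bipartite graph joins the neighbors of a vertex to the vertices at distance two
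from it. Together with one double count, this replaces all estimates of eigenvalue multiplicities.
The proof also gives an explicit bound on the valency that does not depend on the diameter.
\end{abstract}

\maketitle

\section{Introduction}
Neumaier \cite{N79} showed that, apart from the complete multipartite graphs, only finitely many
strongly regular graphs with a given smallest eigenvalue fail to be geometric. Godsil \cite{G93}
defined geometric distance-regular graphs, and Koolen and Bang \cite{KB10} extended Neumaier's
result to distance-regular graphs of larger diameter. C\'amara, Van Dam, Koolen, and Park
\cite[Thm.~7.8]{CDKP13} then found that much less regularity suffices: for fixed $\omega\geq 2$ and
$D\geq 3$, the non-geometric $2$-walk-regular graphs with diameter $D$ and smallest eigenvalue at
least $-\omega$ are finite in number. The purpose of this paper is to prove their theorem from
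first principles.

There are two things to show: that the intersection number $c_2$ is small compared to the valency
$k$ once $k$ is large, and that a graph with small $c_2$ is geometric. Most of the work in
\cite{CDKP13} goes into the first. There, Godsil's multiplicity bound \cite{G88} (which rests on a
bound for spherical $2$-distance sets) and Terwilliger's results on local eigenvalues \cite{T86}
are extended to $2$-walk-regular graphs, the number of vertices is estimated, and all of this is
fed into a trace argument from \cite{KB10}. The second part uses the Delsarte bound and two
applications of a theorem of Metsch \cite{M99}.

Another route to the first part is provided by later work of Yang and Koolen
\cite[Prop.~1.3]{YK18}, who bounded $c_2$ by a function of $\omega$ when $D\geq 3$; a cubic bound
for large $k$ was obtained by Koolen, Gebremichel, Yang, and Yang \cite{KGYY19}. These results say
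more about $c_2$ than we need, and combined with the second part of \cite{CDKP13} they already
imply that some valency bound independent of $D$ exists. Their proofs, however, depend on Ramsey's
theorem, the Hoffman--Ostrowski limit theorem, and the theory of quasi-cliques and associated
Hoffman graphs.

We will use none of these tools. Our starting point is an obstruction that goes back to Hoffman
\cite{H73} and that is also used in \cite{YK18}: if the smallest eigenvalue is bounded, then no
vertex is adjacent to exactly half of a large clique. We observe that the two halves need not be
cliques; only the edges between them matter. So there is no need to find cliques first, and the
double count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54} applies at once. This is the new
ingredient of the proof. For the second part we adapt the classical clique argument of Bose and
Laskar \cite{BL67} and the incidence matrix argument of Koolen and Bang \cite[Thm.~5.3]{KB10},
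arranged so that neither Metsch's theorem nor the Delsarte bound is required.

The paper is organized as follows. Section \ref{sec:prelim} contains the definitions. In Section
\ref{sec:c2} we bound $c_2$. In Section \ref{sec:geometric} we show that small $c_2$ forces the
graph to be geometric, and we conclude the finiteness theorem.

\section{Preliminaries}\label{sec:prelim}
Let $\G$ be a finite connected simple graph with vertex set $V$, adjacency matrix $A$, and diameter
$D\geq 2$. The set of vertices at distance $i$ from $x$ is denoted by $\G_i(x)$, and
$\G(x):=\G_1(x)$. A {\em clique} is a set of pairwise adjacent vertices, and a {\em coclique} is a
set of pairwise non-adjacent vertices. The word {\em maximal} always refers to inclusion.

The graph $\G$ is {\em $2$-walk-regular} (see Dalf\'o, Fiol, and Garriga \cite{DFG09}) if, for each
$j\geq 0$ and each $i\in\{0,1,2\}$, the entry $(A^j)_{xy}$ is the same for all pairs $x,y$ at
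distance $i$. We need two immediate consequences. First, the case $j=2$ shows that $\G$ is regular,
with valency $k$ say, that adjacent vertices have a constant number $a_1$ of common neighbors, and
that vertices at distance $2$ have a constant number $c_2\geq 1$ of common neighbors. Secondly, let
$\theta$ be the smallest eigenvalue of $A$, and let $E$ be its {\em minimal idempotent}, that is,
the orthogonal projection onto its eigenspace. Since $E$ is a polynomial in $A$, there are
constants $\alpha_0$ and $\alpha_1$ with
\begin{equation}\label{eq:E}
E_{xx}=\alpha_0 \text{ for every vertex } x, \qquad E_{xy}=\alpha_1 \text{ for every edge } xy.
\end{equation}
Here $\alpha_0>0$, because $E$ has positive trace.

A {\em Delsarte clique} is a clique with $1-k/\theta$ vertices. We call $\G$ {\em geometric} if it
has a family of Delsarte cliques such that each edge is contained in precisely one member of the
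family.

Throughout, $\omega\geq 2$ is an integer. (A real lower bound $-\omega$ on the eigenvalues can be
handled by rounding $\omega$ up.)

\section{A bound on $c_2$}\label{sec:c2}
We begin with two forbidden configurations. The first of them is well known.

\begin{lemma}\label{lem:forbidden}
Let $\G$ be a graph with smallest eigenvalue at least $-\omega$. Let $x$ be a vertex, and let
$S\subseteq\G(x)$ and $T\subseteq\G_2(x)$.
\begin{enumerate}[\rm (i)]
\item If $S$ is a coclique, then $|S|\leq\omega^2$.
\item If $|S|=|T|$ and each vertex of $S$ is adjacent to each vertex of $T$, then $|S|<2\omega^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $A+\omega I$ is positive semidefinite, so it is the Gram matrix of vectors $v_y$
($y\in V$). Let $s=|S|$, which we may assume to be positive, and let
$w=\sum_{y\in S}v_y-\sum_{z\in T}v_z$. Then $\langle v_x,w\rangle=s$ and $\|v_x\|^2=\omega$, so the
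Cauchy--Schwarz inequality gives
$$s^2\leq\omega\|w\|^2.$$
For (i), take $T=\emptyset$; then $\|w\|^2=s\omega$, and hence $s\leq\omega^2$. For (ii), we have
$\|w\|^2\leq 2s\omega+2s(s-1)-2s^2<2s\omega$, and hence $s<2\omega^2$.
\end{proof}

Counting as in \cite{KST54} now shows that $c_2/k$ is small when $k$ is large.

\begin{proposition}\label{prop:c2}
Let $\G$ be a $2$-walk-regular graph with valency $k$, diameter $D\geq 3$, and smallest eigenvalue
at least $-\omega$. Let $s=2\omega^2$. Then $c_2\leq s(2k/c_2)^s$.
\end{proposition}
\begin{proof}
Since $c_2\leq k$, the right-hand side is at least $2s$, so we may assume that $c_2>2s$. Fix a
vertex $x$, and count the pairs $(S,z)$, where $z\in\G_2(x)$ and $S$ is an $s$-subset of
$\G(x)\cap\G(z)$. Every $z$ is in $\binom{c_2}{s}$ pairs, and by Lemma \ref{lem:forbidden}(ii),
every $s$-subset $S$ of $\G(x)$ is in fewer than $s$ pairs. Therefore
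\begin{equation}\label{eq:count}
|\G_2(x)|\leq s\,\frac{\binom{k}{s}}{\binom{c_2}{s}}
= s\prod_{i=0}^{s-1}\frac{k-i}{c_2-i}\leq s\left(\frac{2k}{c_2}\right)^s.
\end{equation}
As in \cite{YK18}, choose $x$ to be the first vertex of a shortest path $x,x_1,x_2,x_3$ of length
$3$. The $c_2$ common neighbors of $x_1$ and $x_3$ all lie in $\G_2(x)$, so $c_2\leq|\G_2(x)|$.
\end{proof}

\section{Geometric graphs}\label{sec:geometric}
We next construct the cliques of the geometry, following the method of Bose and Laskar \cite{BL67}.

\begin{lemma}\label{lem:lines}
Let $\G$ be a $2$-walk-regular graph with valency $k$ and smallest eigenvalue at least $-\omega$.
If $k>\omega^6c_2$, then there are a positive integer $m$ and a family of cliques, called lines,
such that every edge is in exactly one line, every vertex is in exactly $m$ lines, and every line
has more than $m$ vertices.
\end{lemma}
\begin{proof}
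Write $q=a_1+1$ and $c=c_2$, and let $m=\lceil k/q\rceil$. Fix a vertex $x$. For $y\in\G(x)$, let
$B_y=\{y\}\cup(\G(x)\cap\G(y))$. Then $|B_y|=q$, and $|B_y\cap B_{y'}|\leq c$ if $y$ and $y'$ are
distinct and non-adjacent.

Let $Y$ be any maximal coclique in $\G(x)$, and let $r=|Y|$. The sets $B_y$ ($y\in Y$) cover
$\G(x)$, so
$$rq-\binom{r}{2}c\leq k\leq rq.$$
By Lemma \ref{lem:forbidden}(i) we have $r\leq\omega^2$, and hence
$q\geq k/\omega^2>\omega^4c\geq r^2c$. It follows that $(r-1)q<k\leq rq$. Thus {\em every} maximal
coclique in $\G(x)$ has size $m$, and
\begin{equation}\label{eq:q}
q>m^2c.
\end{equation}
Let $\ell=q-(m-1)c$, and define a {\em line} to be a maximal clique of $\G$ with at least $\ell+1$
vertices. By \eqref{eq:q}, we have $\ell>(m^2-m+1)c\geq m$, so lines have more than $m$ vertices.

Consider an edge $xy$, and extend $\{y\}$ to a maximal coclique $Y$ in $\G(x)$. Remove from $B_y$
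the vertices that lie in one of the $m-1$ sets $B_{y'}$ with $y'\in Y\setminus\{y\}$. The remaining
set $C$ contains $y$, and $|C|\geq\ell$. It is a clique, because two non-adjacent vertices of $C$,
together with $Y\setminus\{y\}$, would form a coclique of size $m+1$ in $\G(x)$. So $C\cup\{x\}$
extends to a line that contains $xy$.

Suppose that $xy$ is in two distinct lines $L$ and $L'$. Then $|L\cup L'|\leq a_1+2=q+1$. By
maximality, some vertex of $L\setminus L'$ is not adjacent to some vertex of $L'\setminus L$, so
$|L\cap L'|\leq c$. Hence $2(\ell+1)\leq q+1+c$, that is, $q+1\leq(2m-1)c$. This contradicts
\eqref{eq:q}.

Finally, the lines through $x$ now partition $\G(x)$ into parts of size at least $\ell$ and at most
$q$. There are at least $m$ parts because $k>(m-1)q$. There are at most $m$ parts because, by
\eqref{eq:q},
$$(m+1)\ell=mq+q-(m^2-1)c>mq\geq k.$$
So $x$ is in exactly $m$ lines.
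\end{proof}

It remains to see that the lines are Delsarte cliques (cf.~\cite[Thm.~5.3]{KB10} and
\cite[Props.~7.1 and 7.7]{CDKP13}).

\begin{proposition}\label{prop:geometric}
Let $\G$ be a $2$-walk-regular graph with valency $k$ and smallest eigenvalue at least $-\omega$.
If $k>\omega^6c_2$, then $\G$ is geometric.
\end{proposition}
\begin{proof}
Take $m$ and the lines from Lemma \ref{lem:lines}, and let $N$ be the $(0,1)$-matrix, with rows
indexed by vertices and columns by lines, that records incidence. Then $NN^{\top}=A+mI$. Each row
of $N$ sums to $m$ and each column to more than $m$, so $N$ has fewer columns than rows. Thus
$A+mI$ is positive semidefinite and singular, which means that the smallest eigenvalue is
$\theta=-m$.

For its minimal idempotent $E$ we have $(EN)(EN)^{\top}=E(A+mI)E=0$, so $EN=0$. If $x$ is a vertex
of a line $L$, then \eqref{eq:E} gives
$$0=(EN)_{x,L}=\alpha_0+(|L|-1)\alpha_1.$$
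Since $\alpha_0\neq 0$, this shows that all lines have the same size. Counting the neighbors of a
vertex, we find that $k=m(|L|-1)$, so $|L|=1-k/\theta$ for every line $L$.
\end{proof}

Propositions \ref{prop:c2} and \ref{prop:geometric} together yield the theorem of C\'amara, Van
Dam, Koolen, and Park, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $\omega\geq 2$ and $D\geq 3$ be integers. If $\G$ is a non-geometric $2$-walk-regular graph
with valency $k$, diameter $D$, and smallest eigenvalue at least $-\omega$, then
$$k\leq\omega^2(2\omega^6)^{2\omega^2+1}.$$
In particular, for fixed $\omega$ and $D$ there are only finitely many such graphs.
\end{theorem}
\begin{proof}
Proposition \ref{prop:geometric} gives $k/c_2\leq\omega^6$. Proposition \ref{prop:c2} then gives
$c_2\leq 2\omega^2(2\omega^6)^{2\omega^2}$, and the bound follows from $k\leq\omega^6c_2$. The last
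statement holds because $|V|\leq 1+k+\cdots+k^D$.
\end{proof}

We remark that the argument in \cite{CDKP13} leads to the bound $k<D^2(2\omega^6)^{2D+4}$. That
bound is the better one when $D$ is fixed and $\omega$ is large, whereas Theorem \ref{thm:main} is
better when $D\geq\omega^2$. Note also that $2$-walk-regularity entered our proof only through the
constants $k$, $a_1$, $c_2$ and through \eqref{eq:E}, and that $D\geq 3$ was needed only for the
inequality $c_2\leq|\G_2(x)|$.

Let us finally point out that the same proof recovers the result of Neumaier mentioned in the
Introduction. Let $\G$ be a non-geometric $2$-walk-regular graph with diameter $2$ and smallest
eigenvalue at least $-\omega$, and assume that $\G$ is not complete multipartite. Again
$k\leq\omega^6c_2$, so to bound $k$ we may assume that $c_2>4\omega^2$. Then \eqref{eq:count}
bounds $k_2:=|\G_2(x)|=|V|-k-1$ in terms of $\omega$. For each edge, the number of vertices at
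distance $2$ from both of its ends is $|V|-2k+a_1$, and this number is positive because $\G$ is not
complete multipartite. So every neighbor of $x$ lies in $\G_2(z)$ for some $z\in\G_2(x)$, and hence
$k\leq k_2^2$ is bounded as well.

\begin{thebibliography}{99}

\bibitem{BL67} R.~C. Bose and R.~Laskar. A characterization of tetrahedral graphs.
{\em J. Combin. Theory}, 3:366--385, 1967.

\bibitem{CDKP13} M.~C\'amara, E.~R. van Dam, J.~H. Koolen, and J.~Park. Geometric aspects of
$2$-walk-regular graphs. {\em Linear Algebra Appl.}, 439:2692--2710, 2013. arXiv:1304.2905.

\bibitem{DFG09} C.~Dalf\'o, M.~A. Fiol, and E.~Garriga. On $k$-walk-regular graphs.
{\em Electron. J. Combin.}, 16:R47, 2009.

\bibitem{G88} C.~D. Godsil. Bounding the diameter of distance-regular graphs.
{\em Combinatorica}, 8:333--343, 1988.

\bibitem{G93} C.~D. Godsil. Geometric distance-regular covers.
{\em New Zealand J. Math.}, 22:31--38, 1993.

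\bibitem{H73} A.~J. Hoffman. On spectrally bounded graphs. In {\em A Survey of Combinatorial
Theory}, pages 277--283. North-Holland, 1973.

\bibitem{KB10} J.~H. Koolen and S.~Bang. On distance-regular graphs with smallest eigenvalue at
least $-m$. {\em J. Combin. Theory Ser. B}, 100:573--584, 2010. arXiv:0908.2017.

\bibitem{KGYY19} J.~H. Koolen, B.~Gebremichel, J.~Y. Yang, and Q.~Yang. Sesqui-regular graphs with
fixed smallest eigenvalue. arXiv:1904.01274.

\bibitem{KST54} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz.
{\em Colloq. Math.}, 3:50--57, 1954.

\bibitem{M99} K.~Metsch. On a characterization of bilinear forms graphs.
{\em European J. Combin.}, 20:293--306, 1999.

\bibitem{N79} A.~Neumaier. Strongly regular graphs with smallest eigenvalue $-m$.
{\em Arch. Math. (Basel)}, 33:392--400, 1979.

\bibitem{T86} P.~Terwilliger. A new feasibility condition for distance-regular graphs.
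{\em Discrete Math.}, 61:311--315, 1986.

\bibitem{YK18} J.~Y. Yang and J.~H. Koolen. On the order of regular graphs with fixed second
largest eigenvalue. arXiv:1809.01888.

\end{thebibliography}

\end{document}
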